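\documentclass[leqno]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Aut}{Aut}

\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the distribution of traces for cyclic trigonal curves over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bucur, David, Feigon and Lal\'in proved that, on a component of the moduli space of cyclic trigonal curves over $\F_q$, the trace of Frobenius is asymptotically distributed as a sum of $q+1$ independent random variables. We give a short, self-contained proof, in which one convolution identity computes all the mixed moments of the $q+1$ local terms. The error term is uniform in $q$, symmetric in the two degrees that index the component, and sharper than the original one. The same argument gives the Gaussian limit and applies to cyclic $p$-fold covers.
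\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{introduction}

A smooth projective curve $C$ over the finite field $\F_q$ satisfies
\[
|C(\F_q)|=q+1-\Tr(\Frob_C),
\]
where the trace is taken on the first cohomology group $H^1$. For fixed $q$, one can ask how this trace is distributed in a family of curves of large genus. Kurlberg and Rudnick \cite{KR} found that for hyperelliptic curves it behaves like a sum of independent random variables, one for each rational point of the line. Bucur, David, Feigon and Lal\'in \cite{BDFL} proved the analogue for cyclic trigonal curves. Our purpose is to give a simpler proof of their theorem.

Suppose that $q\equiv1\pmod 3$, fix a cubic character $\chi_3$ of $\F_q$, and put $\omega=e^{2\pi i/3}$. A cyclic trigonal curve has a model $Y^3=\alpha F_1F_2^2$, where $\alpha\in\F_q^*$ and $F_1,F_2$ are coprime square-free binary forms. Their degrees $d_1,d_2$ are subject to the condition that $d_1+2d_2$ is a positive multiple of $3$, and they determine a component $\mathcal H^{(d_1,d_2)}$ of the moduli space \cite{AP}. The automorphism of order $3$ decomposes $H^1$ as $H^1_{\chi_3}\oplus H^1_{\overline\chi_3}$. We write $|\cdot|'$ for a count in which each curve is weighted by the reciprocal of its number of automorphisms. Precise conventions are given in Section~\ref{setting}.

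\begin{theorem}\label{main}
Let $X_1,\dots,X_{q+1}$ be independent random variables with
\[
\Prob(X_i=0)=\frac{2}{q+2},\qquad \Prob(X_i=\omega^k)=\frac{q}{3(q+2)}\quad(k=0,1,2).
\]
Let $d=\min(d_1,d_2)$ and $0<\varepsilon<1$. For every $s\in\mathbb Z[\omega]$,
\[
\frac{\bigl|\{C\in\mathcal H^{(d_1,d_2)}:\Tr(\Frob_C|_{H^1_{\chi_3}})=-s\}\bigr|'}{\bigl|\mathcal H^{(d_1,d_2)}\bigr|'}
=\Prob\Bigl(\sum_{i=1}^{q+1}X_i=s\Bigr)\Bigl(1+O\bigl(q^{-(1-\varepsilon)d+q}\bigr)\Bigr),
\]
where the implied constant depends only on $\varepsilon$.
\end{theorem}

In \cite[Theorem 1.2]{BDFL} the relative error is
$O(q^{-(1-\varepsilon)d_2+q}+q^{-(d_1-3q)/2})$, also uniformly in $q$. To recover that statement, apply Theorem~\ref{main} with $\min(\varepsilon,1/2)$ in place of $\varepsilon$. Our error is then at most the first term if $d=d_2$, and at most the second if $d=d_1$. For $d_1=d_2$ the rate of decay improves from $q^{-d/2}$ to $q^{-(1-\varepsilon)d}$. We also recover \cite[Corollary 1.4]{BDFL}.

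\begin{corollary}\label{gaussian}
If $q,d_1,d_2\to\infty$, then $\Tr(\Frob_C|_{H^1_{\chi_3}})/\sqrt{q+1}$ converges in distribution to the standard complex Gaussian.
\end{corollary}

The proof in \cite{BDFL} fixes $F_2$, sieves for the square-free $F_1$ that are coprime to $F_2$ and take prescribed nonzero values, and sums over $F_2$ by a Tauberian theorem. It then distributes the prescribed zeros between $F_1$ and $F_2$, and treats the point at infinity by cases. Moments are deduced afterwards from these counts.

We begin with the moments instead. A monomial in the values $\chi_3(F(x))$ is a completely multiplicative function of $F$. So its sum over $F=F_1F_2^2$ would factor into a sum over $F_1$ and a sum over $F_2$, were it not for coprimality. That condition is removed by the identity
\begin{equation}\label{key}
1+y+z=(1+y)(1+z)\Bigl(1-\frac{yz}{(1+y)(1+z)}\Bigr),
\end{equation}
whose last factor is controlled by a geometric series. We never count polynomials with prescribed values or coprime to a given polynomial, and zeros and the point at infinity need no separate count. The proof uses no Tauberian theorem, no contour integration and no form of the Riemann hypothesis.

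The individual ingredients are not new. The passage from curves to equations follows \cite[Section 3]{BDFL}, and the use of interpolation with M\"obius inversion in Lemma~\ref{one} comes from \cite{KR}. Zeros are detected by inclusion--exclusion, as in Cheong's summary \cite[Lemma 2.1]{Ch} of the earlier proofs. Dividing an Euler product in several variables by one-variable factors is a standard method \cite{To}; the untwisted product $\prod(1+t_1+\dots+t_k)$ appears in the work of Bilu, Das and Howe \cite{BDH} on configuration spaces. David, Florea and Lal\'in \cite[Section 5]{DFL} study cubic character sums over the same pairs $(F_1,F_2)$, and generating series twisted by characters are used for whole moduli spaces in \cite{BDFKLOW,Me3}. Our contribution is the arrangement of these ideas, in particular the pair of matching estimates in Lemmas~\ref{one} and~\ref{two}. For extensions of \cite{BDFL} to other abelian groups see \cite{Me1,Me2}, and for families ordered by the degree of $F$ see \cite{CWZ,YZ}.

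Section~\ref{setting} fixes notation. In Section~\ref{geometry} we reduce Theorem~\ref{main} to a formula for mixed moments, which is proved in Section~\ref{count}. The last two sections are applications: Section~\ref{moments} proves Corollary~\ref{gaussian}, and Section~\ref{general} treats $p$-fold covers.

\section{Setting and notation}
\label{setting}

Theorem~\ref{main} becomes stronger as $\varepsilon$ decreases, so we fix $0<\varepsilon\le1/2$ and put
\[
T=q^{1-\varepsilon}.
\]
Since $q\ge4$, we have $2\le T\le q$. Implied constants depend only on $\varepsilon$ unless we say otherwise.

A \emph{form} is a homogeneous polynomial in $\F_q[X,Z]$. We call $F$ \emph{monic} if $F(X,1)$ is monic, and we put $|F|=q^{\deg F}$. The letter $P$ denotes a \emph{prime}, that is, a monic irreducible form; this includes $Z$. There are $1+q+\dots+q^n\le 2q^n$ monic forms of degree $n$, so unique factorization gives
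\begin{equation}\label{zeta}
\prod_P(1-t^{\deg P})=(1-t)(1-qt).
\end{equation}
Fix vectors $x_1,\dots,x_{q+1}\in\F_q^2$ representing the points of $\PR^1(\F_q)$. Exactly one prime vanishes at each $x_i$, and it is linear. We will use the set
\[
\mathcal F=\{\alpha F_1F_2^2:\ \alpha\in\F_q^*,\ F_j\text{ monic of degree }d_j,\ F_1F_2\text{ square-free}\},
\]
which is nonempty because there are at least two primes of each positive degree. With $\chi_3(0)=0$, let
\[
S(F)=\sum_{i=1}^{q+1}\chi_3(F(x_i)).
\]

A \emph{cyclic trigonal curve} is a smooth, projective, geometrically connected curve $C$ over $\F_q$, equipped with an $\F_q$-automorphism $\sigma$ of order $3$ such that $C/\langle\sigma\rangle\cong\PR^1$. We take $\ell$-adic cohomology and identify $\overline{\mathbb Q}_\ell$ with $\mathbb C$. Since $H^1(\PR^1)=0$, the space $H^1$ is the sum of the eigenspaces $H^1_{\chi_3}$ and $H^1_{\overline\chi_3}$ on which $\sigma^*$ acts by $\omega$ and $\overline\omega$.

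Let $\zeta\in\F_q$ be the cube root of unity such that $\chi_3(a)=\omega^k$ exactly when $a^{(q-1)/3}=\zeta^k$. For $F\in\mathcal F$, let $C_F$ be the normalization of $Y^3=F(X,Z)$, where $Y$ has weight $(\deg F)/3$ and $\sigma$ multiplies $Y$ by $\zeta$. By Kummer theory, a cyclic trigonal curve together with an identification $C/\langle\sigma\rangle\cong\PR^1$ is isomorphic to such a cover $C_F\to\PR^1$, with $F$ unique up to a factor in $(\F_q^*)^3$. The pair $(d_1,d_2)$ does not depend on the identification. We write $\mathcal H^{(d_1,d_2)}$ for the set of $\F_q$-isomorphism classes with these degrees, and give $(C,\sigma)$ the weight $1/|\Aut(C,\sigma)|$.

This agrees with the weighting by $1/|\Aut(C)|$ in \cite{BDFL}, where the genus $d_1+d_2-2$ is taken to be at least $5$. In that range $C$ has only one trigonal pencil, so it determines $\{\sigma,\sigma^{-1}\}$, and inverting $\sigma$ exchanges $d_1$ and $d_2$. If $d_1\ne d_2$, then $\sigma$ is determined and $\Aut(C,\sigma)=\Aut(C)$. If $d_1=d_2$, a generator must be chosen in order to define $H^1_{\chi_3}$, and our weights amount to choosing $C$ with weight $1/|\Aut(C)|$ and then either generator with equal probability.

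\section{The geometric point of view}
\label{geometry}

Here we deduce Theorem~\ref{main} from the next statement, whose proof occupies Section~\ref{count}. We use the convention $0^0=1$.

\begin{theorem}\label{mixed}
Let $e_1,\dots,e_{q+1}\in\{0,1,2,3\}$, and let $h$ be the number of nonzero $e_i$. Then
\[
\frac1{|\mathcal F|}\sum_{F\in\mathcal F}\prod_{i=1}^{q+1}\chi_3(F(x_i))^{e_i}
=\E\Bigl(\prod_{i=1}^{q+1}X_i^{e_i}\Bigr)+O(T^{h-d}).
\]
\end{theorem}

We first pass from curves to forms.

\begin{lemma}\label{dictionary}
If $F$ is uniformly distributed on $\mathcal F$, then $C_F$ is distributed on $\mathcal H^{(d_1,d_2)}$ in proportion to the weights. Moreover,
$\Tr(\Frob_{C_F}|_{H^1_{\chi_3}})=-S(F)$.
\end{lemma}

\begin{proof}
There are $|\PGL_2(\F_q)|$ identifications $C/\langle\sigma\rangle\cong\PR^1$. The group $\Aut(C,\sigma)/\langle\sigma\rangle$ acts freely on them, and each orbit corresponds to one class of $(q-1)/3$ forms. So $(C,\sigma)$ arises from exactly $(q-1)|\PGL_2(\F_q)|/|\Aut(C,\sigma)|$ elements of $\mathcal F$.

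Let $t$ and $t'$ be the traces of Frobenius on $H^1_{\chi_3}$ and $H^1_{\overline\chi_3}$. By the Lefschetz fixed point formula, $\sigma^{-k}\circ\Frob$ has $q+1-\omega^{-k}t-\omega^kt'$ fixed points, all of which lie above the $x_i$. If $F(x_i)=0$, the fiber is a single point. Otherwise it consists of the three roots of $Y^3=F(x_i)$, and Frobenius multiplies each by $F(x_i)^{(q-1)/3}$. In both cases the fiber contains $1+\omega^{-k}\chi_3(F(x_i))+\omega^k\overline{\chi_3(F(x_i))}$ fixed points. Summing over $i$ and comparing for $k=0,1,2$ gives $t=-S(F)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma~\ref{dictionary}, the left side of the theorem is $\Prob(S(F)=s)$ for $F$ uniform on $\mathcal F$.

On the set $\Omega=\{0,1,\omega,\omega^2\}$, the indicator functions of $0$ and of $\omega^k$ are
\[
1-z^3\qquad\text{and}\qquad \tfrac13\bigl(\omega^{-k}z+\omega^{-2k}z^2+z^3\bigr).
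\]
The absolute values of the coefficients of these four polynomials add up to $5$. Hence the indicator function of any subset of $\Omega^{q+1}$ is a combination of monomials $\prod z_i^{e_i}$, $0\le e_i\le3$, with coefficients of total absolute value at most $5^{q+1}$. Theorem~\ref{mixed} therefore gives
\begin{equation}\label{absolute}
\Prob(S(F)=s)=\Prob\Bigl(\sum X_i=s\Bigr)+O\bigl(5^{q+1}T^{q+1-d}\bigr).
\end{equation}

If $s$ is not a sum of $q+1$ elements of $\Omega$, both probabilities are zero. Otherwise it is such a sum with at most two zero terms, because $0+0+0=1+\omega+\omega^2$. Each $X_i$ equals $0$ with probability at least $1/q$, and equals each $\omega^k$ with probability at least $1/5$. Thus $\Prob(\sum X_i=s)\ge q^{-2}5^{-q-1}$, and the relative error in \eqref{absolute} is
\[
\ll q^2\,25^{q+1}T^{q+1-d}\le\bigl(q^3\,25^{q+1}q^{-\varepsilon q}\bigr)\,q^{-(1-\varepsilon)d+q}.
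\]
The factor in parentheses tends to $0$ as $q\to\infty$, so it is bounded in terms of $\varepsilon$.
\end{proof}

\section{Character sums over cube-free forms}
\label{count}

We now prove Theorem~\ref{mixed}. Put
\[
\psi(F)=\prod_{i=1}^{q+1}\chi_3(F(x_i))^{e_i},\qquad M=\E\Bigl(\prod_{i=1}^{q+1}X_i^{e_i}\Bigr).
\]
The function $\psi$ is completely multiplicative, and $\psi^2=\overline\psi$. Call $\psi$ \emph{principal} if every $e_i$ is $0$ or $3$. Then $M=(1+2/q)^{-h}$ if $\psi$ is principal, and $M=0$ otherwise.

If $\psi$ is nontrivial on the constants $\F_q^*$, then $M=0$, and the sum over $\mathcal F$ vanishes on summing over $\alpha$. So we assume from now on that $\psi$ is trivial on $\F_q^*$.

The first lemma concerns a single square-free form. Define $a_n$ by
\[
\sum_n a_nu^n=\prod_P\Bigl(1+\frac{\psi(P)u^{\deg P}}{|P|}\Bigr),
\]
with $a_n=0$ for $n<0$. Thus $q^na_n$ is the sum of $\psi$ over the monic square-free forms of degree $n$, and $|a_n|\le2$.

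\begin{lemma}\label{one}
Let $a=(1-q^{-2})(1+q^{-1})^{-h}$ if $\psi$ is principal, and $a=0$ otherwise. For all integers $m$ and $n$,
\[
a_m\overline{a_n}=a^2+O\bigl(T^{h-\min(m,n)}\bigr).
\]
\end{lemma}

\begin{proof}
\textbf{Case 1:} $\psi$ is principal. Then $\psi$ is $0$ at $h$ linear primes and $1$ at all other primes. By \eqref{zeta} and the identity $1+t=(1-t^2)/(1-t)$,
\[
\sum_na_nu^n=\frac{B(u)}{1-u},\qquad B(u)=\sum_{k\ge0}b_ku^k=\frac{(1-u^2/q)(1+u/q)}{(1+u/q)^h}.
\]
So $a_n=\sum_{k\le n}b_k$, while $a=B(1)$. It follows that
\[
|a_n-a|\le T^{-n-1}\sum_k|b_k|T^k
\le T^{-n-1}\frac{(1+T^2/q)(1+T/q)}{(1-T/q)^h}
\le\frac{4T^{-n}}{(1-q^{-\varepsilon})^{h}}.
\]
If $q^\varepsilon\ge2$, then $(1-q^{-\varepsilon})^{-h}\le2^h\le T^h$. Only finitely many pairs $(q,h)$ have $q^\varepsilon<2$. Hence $a_n=a+O(T^{h-n})$, and the claim follows because $a$ and $a_n$ are bounded.

\textbf{Case 2:} $\psi$ is not principal. For $n\ge h$, evaluation at the $h$ vectors $x_i$ with $e_i\ne0$ is a linear map from the forms of degree $n$ onto $\F_q^h$, by interpolation. The sum of $\psi$ over these forms is therefore a multiple of
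\[
\prod_{e_i\ne0}\ \sum_{c\in\F_q}\chi_3(c)^{e_i}=0.
\]
Since $\psi$ is trivial on $\F_q^*$, the sum over the monic forms of degree $n\ge h$ also vanishes. Now detect square-free $F$ by $\sum_{D^2\mid F}\mu(D)$, where $\mu$ is the M\"obius function. With $D$ and $G$ running over monic forms, we get for every $n$
\begin{align*}
|a_n|&=q^{-n}\Bigl|\sum_D\mu(D)\psi(D)^2\sum_{\deg G=n-2\deg D}\psi(G)\Bigr|\\
&\le q^{-n}\sum_{k>(n-h)/2}2q^k\cdot2q^{n-2k}\le8q^{(h-n)/2}.
\end{align*}
Hence $|a_m\overline{a_n}|\ll\min\bigl(1,q^{h-\min(m,n)}\bigr)\le T^{h-\min(m,n)}$.
\end{proof}

The second lemma accounts for coprimality. Write
\[
y_P=\frac{\psi(P)u^{\deg P}}{|P|},\qquad z_P=\frac{\overline{\psi(P)}v^{\deg P}}{|P|},
\]
and consider the power series
\[
H(u,v)=\sum_{i,j\ge0}c_{ij}u^iv^j=\prod_P\Bigl(1-\frac{y_Pz_P}{(1+y_P)(1+z_P)}\Bigr).
\]

\begin{lemma}\label{two}
We have $\sum_{i,j}|c_{ij}|\,T^{\max(i,j)}\ll1$, and $H(1,1)$ may be evaluated factor by factor.
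\end{lemma}

\begin{proof}
The norm $\|\sum f_{ij}u^iv^j\|=\sum|f_{ij}|T^{\max(i,j)}$ is submultiplicative, since $\max(i+i',j+j')\le\max(i,j)+\max(i',j')$. Expanding in geometric series,
\[
\Bigl\|\frac{y_Pz_P}{(1+y_P)(1+z_P)}\Bigr\|
\le\sum_{i,j\ge1}|P|^{-\min(i,j)-\varepsilon\max(i,j)}
\le\frac{2}{(|P|-1)(|P|^\varepsilon-1)}\ll|P|^{-1-\varepsilon}.
\]
Also $\sum_P|P|^{-1-\varepsilon}\le2\sum_{n\ge1}q^{-\varepsilon n}\ll1$. So the product converges in this norm, and $\|H\|\ll1$. Evaluation at $(1,1)$ is continuous for the norm.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mixed}]
Let
\[
N(\psi)=q^{-d_1-d_2}\sum_{F_1,F_2}\psi(F_1)\overline{\psi(F_2)},
\]
the sum being over coprime monic square-free forms of degrees $d_1$ and $d_2$. The average to be computed is $A=N(\psi)/N(1)$.

Each prime divides $F_1$, or $F_2$, or neither, so $N(\psi)$ is the coefficient of $u^{d_1}v^{d_2}$ in $\prod_P(1+y_P+z_P)$. By \eqref{key} and the two lemmas,
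\begin{equation}\label{convolution}
N(\psi)=\sum_{i,j\ge0}c_{ij}\,a_{d_1-i}\,\overline{a_{d_2-j}}=a^2H(1,1)+O(T^{h-d}),
\end{equation}
because $\min(d_1-i,d_2-j)\ge d-\max(i,j)$.

For $\psi=1$, that is, for $h=0$, the main term is
\[
\kappa=(1-q^{-2})^2\prod_P\Bigl(1-\frac1{(|P|+1)^2}\Bigr)\ge(1-q^{-2})^3(1-q^{-1})>\frac12,
\]
where we used \eqref{zeta} at $t=q^{-2}$. In general the main term is $\kappa M$. This is clear if $\psi$ is not principal, as then $a=M=0$. If $\psi$ is principal, each of the $h$ primes at which it vanishes multiplies $a^2$ by $(1+1/q)^{-2}$ and removes a factor $(1+2/q)(1+1/q)^{-2}$ from $H(1,1)$. The total effect is to multiply $\kappa$ by $(1+2/q)^{-h}=M$.

Since $|A|\le1$, applying \eqref{convolution} to $1$ and then to $\psi$ gives
\[
\kappa A=N(1)A+O(T^{-d})=N(\psi)+O(T^{-d})=\kappa M+O(T^{h-d}).
\]
Dividing by $\kappa$ proves Theorem~\ref{mixed}, and with it Theorem~\ref{main}.
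\end{proof}

\section{Moments}
\label{moments}

\begin{proof}[Proof of Corollary \ref{gaussian}]
Fix $j,k\ge0$, and put $n=j+k$ and $W=(q+1)^{-1/2}\sum X_i$. On $\Omega$ we have $\overline z=z^2$ and $z^4=z$. So $S(F)^j\overline{S(F)}{}^{\,k}$ expands into $(q+1)^n$ monomials of the kind in Theorem~\ref{mixed}, each with $h\le n$. Therefore
\[
\frac1{|\mathcal F|}\sum_{F\in\mathcal F}\frac{S(F)^j\overline{S(F)}{}^{\,k}}{(q+1)^{n/2}}
=\E\bigl(W^j\overline W{}^{\,k}\bigr)+O\bigl((q+1)^{n/2}T^{n-d}\bigr).
\]
As $q+1\le T^3$, the error tends to $0$ when $d\to\infty$, uniformly in $q$.

The $X_i$ satisfy $|X_i|\le1$, $\E(X_i)=\E(X_i^2)=0$ and $\E(|X_i|^2)=q/(q+2)$. When $\E(W^j\overline W{}^{\,k})$ is expanded and $q\to\infty$, only the terms that pair each $X_i$ with one $\overline{X_i}$ contribute. The limit is $k!$ if $j=k$, and $0$ otherwise. These are the moments of the standard complex Gaussian, which is determined by its moments and invariant under a change of sign. The corollary now follows from Lemma~\ref{dictionary}.
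\end{proof}

\section{General case}
\label{general}

Let $p$ be an odd prime, let $r=p-1$, and suppose that $q\equiv1\pmod p$. Fix a character $\chi_p$ of order $p$. The definitions of Section~\ref{setting} carry over to the curves $Y^p=\alpha F_1F_2^2\cdots F_r^r$, where $F_1\cdots F_r$ is square-free, $\deg F_j=d_j$, and $\sum jd_j$ is a positive multiple of $p$. We obtain the following form of the result in \cite[Section 7]{BDFL}.

\begin{theorem}
Let $X_1,\dots,X_{q+1}$ be independent, each equal to $0$ with probability $r/(q+r)$ and otherwise uniform on the $p$-th roots of unity. Then the formula of Theorem~\ref{main} holds for $\mathcal H^{(d_1,\dots,d_r)}$, $H^1_{\chi_p}$ and all $s\in\mathbb C$, with $d=\min_jd_j$ and an implied constant depending only on $p$ and $\varepsilon$.
\end{theorem}

\begin{proof}
We list the changes, allowing constants to depend on $p$. Take $0\le e_i\le p$, and call $\psi$ principal if every $e_i$ is $0$ or $p$. As before, we may assume that $\psi$ is trivial on $\F_q^*$. The functions $\psi,\psi^2,\dots,\psi^r$ have the same $h$, and are all principal or all nonprincipal. Since $r\ge2$, the bounds on $a_n$ in the proof of Lemma~\ref{one} give
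\[
\prod_{j=1}^ra_{n_j}(\psi^j)=a^r+O\bigl(T^{h-\min_jn_j}\bigr).
\]

Put $y_{P,j}=\psi(P)^ju_j^{\deg P}/|P|$ and
\[
H=\prod_P\frac{1+y_{P,1}+\dots+y_{P,r}}{(1+y_{P,1})\cdots(1+y_{P,r})}.
\]
In the factor at $P$, a monomial involving exactly $k$ of the $y_{P,j}$ has coefficient $\pm(k-1)$. So every nonconstant term involves at least two of them. In the norm with weights $T^{\max(i_1,\dots,i_r)}$, the factor therefore differs from $1$ by $O(|P|^{-1-\varepsilon})$, and $\|H\|\ll1$.

The convolution \eqref{convolution} now has main term $a^rH(1,\dots,1)$. This is $\kappa(1+r/q)^{-h}$ for principal $\psi$ and $0$ otherwise, where
\[
\kappa=(1-q^{-2})^r\prod_P\frac{1+r/|P|}{(1+1/|P|)^r}.
\]
We have $\kappa\gg1$, because the logarithm of the factor at $P$ is $O(|P|^{-2})$. This proves the analogue of Theorem~\ref{mixed}.

The proof of Lemma~\ref{dictionary} applies with $p$ in place of $3$ and with $r$ eigenspaces. The indicator polynomials become $1-z^p$ and $p^{-1}\sum_{e=1}^p(z/\xi)^e$ for $\xi^p=1$, so \eqref{absolute} holds with $p+2$ in place of $5$. Every attainable $s$ is attained with fewer than $p$ zero terms, and so has probability at least $q^{-p}(2p)^{-q-1}$. These losses are again absorbed by $q^{-\varepsilon q}$.
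\end{proof}

\end{document}
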